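\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Adir}{{\cal A}_{\rm CP}^{\rm dir}}
\newcommand{\Amix}{{\cal A}_{\rm CP}^{\rm mix}}
\newcommand{\ADG}{{\cal A}_{\Delta\Gamma}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\large\bf\boldmath Solving the $B_d\to\pi^+\pi^-$, $B_s\to K^+K^-$ System:\\[2mm]
$\gamma$ with Minimal $U$-Spin Error and the ``Dark Side'' of
$B^0_d$--$\overline{B^0_d}$ Mixing}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
If new physics affects meson mixing but not the decay amplitudes, the angle
$\gamma$ of the unitarity triangle can be extracted from $B_d\to\pi^+\pi^-$
and its $U$-spin partner $B_s\to K^+K^-$. We solve this system in closed form
for $U$-spin breaking of arbitrary size and phase, and derive a lower bound on
the $U$-spin error of any analysis of the two decays. At the measured
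asymmetries, this bound is attained by a formula that needs neither branching
ratios nor the $B^0_s$--$\overline{B^0_s}$ mixing phase. For a complex
$U$-spin-breaking correction of up to $20\%$ it gives
$\gamma=(59^{+6}_{-4})^\circ$, whereas the most recent analysis of the same
data, which bounds only the modulus of the penguin parameter, found
$(65^{+11}_{-7})^\circ$. We also prove that every solution has an exact twin
with $\phi_d\to180^\circ-\phi_d$, so that no observable of the two decays can
fix the sign of $\cos\phi_d$. The twin is not the familiar mirror solution
$\gamma\to180^\circ-\gamma$. It lies at $\gamma=(140\pm3)^\circ$ and is
excluded by tree-level decays.
\end{abstract}

\section{Introduction}

With the observation of CP violation in $B_s\to K^+K^-$ by LHCb
\cite{LHCb-hh}, the CP asymmetries of this decay and of $B_d\to\pi^+\pi^-$ are
all known to a few per cent. The two modes are related by the $U$-spin
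symmetry and determine the angle $\gamma$ of the unitarity triangle
\cite{RF}. This determination is sensitive to penguin topologies. It remains
valid if new physics (NP) changes the mixing phases,
\begin{equation}
\phi_d=2\beta+\phi_d^{\rm NP},\qquad \phi_s=\phi_s^{\rm SM}+\phi_s^{\rm NP},
\end{equation}
as long as the decay amplitudes keep their Standard-Model (SM) form.

Fleischer, Isidori and Matias \cite{FIM} used this scenario to construct the
unitarity triangle from $\sin\phi_d$, the side $R_b$ and $B_d\to\pi^+\pi^-$.
In the absence of $B_s$ data, they controlled the penguins through a ratio $H$
of branching ratios involving $B_d\to\pi^\mp K^\pm$. They found two regions,
$35^\circ$--$79^\circ$ for $\gamma$ if $\phi_d=47^\circ$, and
$101^\circ$--$145^\circ$ on the ``dark side'' $\phi_d=133^\circ$. These are
exchanged by the mirror transformation
\begin{equation}\label{mirror}
\phi_d\to180^\circ-\phi_d,\qquad\gamma\to180^\circ-\gamma .
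\end{equation}

Much has been learnt since then. BaBar and Belle have excluded the dark side
at $7.3\sigma$ through a Dalitz-plot analysis \cite{cos2b}. Tree-level decays
give \cite{LHCb-gam}
\begin{equation}\label{tree}
\gamma=(63.2^{+2.3}_{-2.2})^\circ\quad\mbox{modulo }180^\circ,
\end{equation}
and global fits constrain NP in mixing \cite{fits}. The isospin analysis
\cite{GL} of charmless decays gives $\gamma=(72.6^{+4.3}_{-4.9})^\circ$, as
quoted in \cite{FJV22}.

The $U$-spin determination is less precise. Following \cite{CFMS}, LHCb
obtained $(63.5^{+7.2}_{-6.7})^\circ$ in a Bayesian analysis that includes
branching ratios and up to $50\%$ $U$-spin breaking \cite{LHCb14}. The value
$(66^{+5}_{-6})^\circ$ of \cite{FJV16} neglects non-factorizable breaking. The
latest analysis, by Fleischer, Jaarsma and Vos \cite{FJV22}, uses the four CP
asymmetries and both mixing phases. It yields
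\begin{equation}\label{FJV}
\gamma=(65^{+7}_{-5})^\circ\quad(U\mbox{-spin limit}),\qquad
\gamma=(65^{+11}_{-7})^\circ\quad(20\%\mbox{ breaking}).
\end{equation}

In the present paper we solve the system exactly and find the best way to use
it. Several ingredients have precursors. Analytic contours for the penguin
parameters were given in \cite{RF}, and an analytic solution based on the
$B_d\to\pi^\mp K^\pm$ rate in the $SU(3)$ limit in \cite{Malcles}. The use of a
direct $b\to s$ asymmetry in place of $H$ was proposed in \cite{BFRS}, and the
special role of the real part of the penguin parameter underlies the bound of
\cite{BS}. Symmetry-breaking effects were explored numerically in
\cite{Matias,GR}. To our knowledge, the solution for arbitrary complex
breaking, the lower bound on the error and its saturation, and the twin
symmetry are new.

The paper is organized as follows. In Section~\ref{sec:obs} we encode the
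observables of each decay in one complex number. In Section~\ref{sec:sol} we
solve the $U$-spin relation and determine its smallest possible error.
Section~\ref{sec:dark} deals with the dark side, and Section~\ref{sec:UT} with
the present data. We conclude in Section~\ref{sec:concl}.

\section{A Closer Look at the CP-Violating Observables}\label{sec:obs}

We assume a unitary $3\times3$ CKM matrix and SM decay amplitudes. We neglect
CP violation in mixing, the $B_d$ width difference, and CKM phases of order
$\lambda^4$. The amplitudes can then be written as \cite{RF}
\begin{equation}\label{amp}
A(B^0_d\to\pi^+\pi^-)={\cal C}\left[e^{i\gamma}-z\right],\qquad
A(B^0_s\to K^+K^-)=\sqrt\epsilon\,{\cal C}'\left[e^{i\gamma}+\frac{z'}{\epsilon}\right],
\end{equation}
where $\epsilon\equiv\lambda^2/(1-\lambda^2)=0.0535$. The quantities
${\cal C}$, ${\cal C}'$, $z\equiv de^{i\theta}$ and $z'\equiv d'e^{i\theta'}$
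conserve CP and include all topologies. We describe $U$-spin breaking by
\begin{equation}
\zeta\equiv z'/z\equiv\xi e^{i\Delta}.
\end{equation}
Decay constants and form factors cancel in $z$ and $z'$, so that $\zeta=1$ both
in the $U$-spin limit and in factorization \cite{RF}.

Let us introduce
\begin{equation}\label{W}
W_d\equiv\frac{\cos\gamma-z}{\sin\gamma},\qquad
W_s\equiv\frac{\cos\gamma+z'/\epsilon}{\sin\gamma}.
\end{equation}
For either decay, the amplitude is proportional to $W+i$ and its CP conjugate
to $W-i$, with the same prefactor. In terms of
$\Lambda=-e^{-i\phi}(W-i)/(W+i)$, where $\phi$ is the relevant mixing phase,
the observables are
\begin{equation}
\Adir=\frac{1-|\Lambda|^2}{1+|\Lambda|^2},\qquad
\ADG+i\Amix=\frac{2\Lambda}{1+|\Lambda|^2}.
\end{equation}
Using $|W\pm i|^2=1+|W|^2\pm2\im W$ and $(W-i)(W^*-i)=|W|^2-1-2i\re W$, we find
\begin{equation}\label{obs}
\Adir=\frac{2\im W}{1+|W|^2},\qquad
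\Amix=U\sin\phi+V\cos\phi,\qquad
\ADG=V\sin\phi-U\cos\phi,
\end{equation}
with $U\equiv(|W|^2-1)/(|W|^2+1)$ and $V\equiv2\re W/(1+|W|^2)$. These
relations are inverted by
\begin{equation}\label{inv}
W=\frac{V+i\Adir}{1-U},\qquad
\begin{aligned}
U&=\Amix\sin\phi-\ADG\cos\phi,\\
V&=\Amix\cos\phi+\ADG\sin\phi.
\end{aligned}
\end{equation}
Thus $W$ is an {\it observable}. It is the stereographic projection of the unit
vector $(V,\Adir,U)$, as in the description of polarized light. The modulus of
$\ADG$ follows from $(\Adir)^2+(\Amix)^2+\ADG^2=1$. Its sign is measured to be
negative for $B_s\to K^+K^-$, and is not accessible for $B_d\to\pi^+\pi^-$.

The CP-averaged squared amplitudes are
\begin{equation}\label{rates}
|{\cal C}\sin\gamma|^2\,(1+|W_d|^2)\qquad\mbox{and}\qquad
\epsilon\,|{\cal C}'\sin\gamma|^2\,(1+|W_s|^2).
\end{equation}
Once $W_d$ and $W_s$ are known, the ratio of the rates therefore measures
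$|{\cal C}'/{\cal C}|$, and does so independently of $\gamma$.

\boldmath
\section{Solving the $U$-Spin Relation}\label{sec:sol}
\unboldmath

\subsection{General Solution}

With $t\equiv\cot\gamma$, the definitions (\ref{W}) read
\begin{equation}\label{zz}
\frac{z}{\sin\gamma}=t-W_d,\qquad\frac{z'}{\sin\gamma}=\epsilon\,(W_s-t).
\end{equation}
The relation $z'=\zeta z$ is thus linear in $t$, and its solution is
\begin{equation}\label{master}
\cot\gamma=\frac{\zeta W_d+\epsilon W_s}{\zeta+\epsilon}.
\end{equation}
Subtracting the two equations (\ref{zz}) gives the equivalent form
\begin{equation}\label{delta}
W_d+\epsilon W_s-(1+\epsilon)\,t=\frac{z'-z}{\sin\gamma}\equiv\delta .
\end{equation}
In the $U$-spin limit, the imaginary part of (\ref{delta}) is a test of the
symmetry, while the real part gives
\begin{equation}\label{lin}
\cot\gamma=\frac{\re W_d+\epsilon\re W_s}{1+\epsilon}.
\end{equation}

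Let us now allow any correction within a disc, $|\zeta-1|\le r<1$, as is done
in \cite{CFMS,LHCb14}. Since $\delta=(\zeta-1)(t-W_d)$, the allowed values of
$t$ satisfy
\begin{equation}\label{allowed}
\left|W_d+\epsilon W_s-(1+\epsilon)\,t\right|\le r\,|t-W_d| .
\end{equation}
This condition is also sufficient. For any real $t$ obeying it, (\ref{zz})
defines parameters $z$ and $z'$ that reproduce all asymmetries and have
$|\zeta-1|\le r$. The rates (\ref{rates}) are then reproduced by rescaling
${\cal C}$ and ${\cal C}'$ by a common factor.

\boldmath
\subsection{The Smallest Possible $U$-Spin Error}\label{sec:floor}
\unboldmath

Suppose that the observables are known exactly, and that they fit the $U$-spin
limit with parameters $\gamma_0$ and $d_0e^{i\theta_0}$. We put
\begin{equation}
t_0\equiv\cot\gamma_0,\qquad
w\equiv t_0-W_d=\frac{d_0e^{i\theta_0}}{\sin\gamma_0},\qquad
\hat r\equiv\frac{r}{1+\epsilon}.
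\end{equation}
For $t=t_0+u$, the condition (\ref{allowed}) becomes $|u|\le\hat r|w+u|$, or
\begin{equation}
(1-\hat r^2)\,u^2-2\hat r^2u\re w-\hat r^2|w|^2\le0 .
\end{equation}
It holds precisely for $u_-\le u\le u_+$, where
\begin{equation}\label{upm}
u_\pm=\frac{\hat r}{1-\hat r^2}
\left[\hat r\re w\pm\sqrt{|w|^2-\hat r^2(\im w)^2}\,\right].
\end{equation}
The two end points give identical asymmetries and rates, and they have the same
$|{\cal C}'/{\cal C}|$. Whatever value an analysis assigns to $\cot\gamma$, it
must miss one of them by at least
\begin{equation}\label{floor}
\frac{u_+-u_-}{2}\;\ge\;\frac{\hat r\,|w|}{\sqrt{1-\hat r^2}}
\;\ge\;\frac{r}{1+\epsilon}\,\frac{d_0}{|\sin\gamma_0|}.
\end{equation}
{\it No analysis of the two decays can have a smaller worst-case $U$-spin error,
even if $|{\cal C}'/{\cal C}|$ is known exactly.} At first order in $r$, the
bound amounts to $r\,d\,|\sin\gamma|/(1+\epsilon)$ for $\gamma$ itself.

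The formula (\ref{lin}) attains this bound up to terms of order $r^2$. Indeed,
by (\ref{delta}) its error is exactly $\re\delta/(1+\epsilon)$, whose modulus is
at most $\hat r\,d/|\sin\gamma|$.

The customary strategies do not attain it. At a trial value $t+u$, one would
infer from (\ref{delta}) the breaking $\delta-(1+\epsilon)u$. At first order, a
strategy that keeps one real $U$-spin relation sets the component of this
quantity along some direction $e^{i\chi}$ to zero. Its error is therefore
\begin{equation}\label{chi}
u=\frac{\re(e^{-i\chi}\delta)}{(1+\epsilon)\cos\chi},\qquad
\max|u|=\frac{1}{|\cos\chi|}\;\frac{\hat r\,d}{|\sin\gamma|}.
\end{equation}
The relation $d'=d$ used in \cite{RF,FJV22} has $\chi=\theta$, and the relation
$\theta'=\theta$ has $\chi=\theta+90^\circ$. For the value $\theta=137^\circ$
found below, their errors exceed (\ref{floor}) by factors of $1.4$ and $1.5$,
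respectively.

\boldmath
\subsection{Eliminating $\phi_s$}\label{sec:nophis}
\unboldmath

If $\phi_s$ is left free, (\ref{obs}) shows that the only CP asymmetry of
$B_s\to K^+K^-$ constraining $W_s$ is the direct one, which we denote by $A'$.
For $A'\ne0$ it requires $|W_s|^2-2\im W_s/A'+1=0$. This is a circle,
\begin{equation}\label{circle}
|\epsilon W_s-ia|=b,\qquad a\equiv\frac{\epsilon}{A'},\qquad
b\equiv|a|\sqrt{1-A'^2},
\end{equation}
and each of its points reproduces $\Amix$ and $\ADG$ for a suitable $\phi_s$.
Inserting $\epsilon W_s=(\zeta+\epsilon)t-\zeta W_d$, we obtain for arbitrary
complex $\zeta$
\begin{equation}\label{sol}
\cot\gamma=\re Z\mp\sqrt{\frac{b^2}{|\zeta+\epsilon|^2}-(\im Z)^2},\qquad
Z\equiv\frac{\zeta W_d+ia}{\zeta+\epsilon}.
\end{equation}
For $\zeta=1$, this reduces to
\begin{equation}\label{sol0}
\cot\gamma=\frac{\re W_d\mp\sqrt{b^2-\kappa^2}}{1+\epsilon},\qquad
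\kappa\equiv\im W_d+a .
\end{equation}
The upper sign corresponds to $\re W_s<0$.

If $\zeta$ ranges over $|\zeta-1|\le r$ at fixed $t$, then $\epsilon W_s$ ranges
over a disc with centre $(1+\epsilon)t-W_d$ and radius $r|t-W_d|$. This disc
meets the circle (\ref{circle}) if and only if
\begin{equation}\label{allowed2}
\Bigl|\,\bigl|(1+\epsilon)t-\re W_d-i\kappa\bigr|-b\,\Bigr|\le r\,|t-W_d| ,
\end{equation}
which is the exact allowed region for unknown $\phi_s$.

One might expect that giving up $\phi_s$ increases the $U$-spin error. At first
order, the direction $\chi$ in (\ref{chi}) is now the normal to the circle, so
that the error grows by a factor $1/\sqrt{1-\kappa^2/b^2}$. For $\kappa=0$,
however, nothing is lost, even beyond first order. On either side of
$(1+\epsilon)t=\re W_d$, the left-hand side of (\ref{allowed2}) then equals
$(1+\epsilon)|t-t_0|$, where $t_0$ is the root of (\ref{sol0}) on that side.
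{\it The allowed range around each root is thus the minimal range (\ref{upm}).}
The condition $\kappa=0$ reads
\begin{equation}\label{kappa0}
\Adir(B_d\to\pi^+\pi^-)\,\Adir(B_s\to K^+K^-)=-\epsilon\,(1-U_d).
\end{equation}
It is not a consequence of any symmetry, but we shall see that the data satisfy
it well.

\section{The Dark Side and the Twin Solution}\label{sec:dark}

The mirror transformation (\ref{mirror}), combined with $z\to-z^*$ and
$z'\to-z'^*$, sends $W_d\to-W_d^*$ and $W_s\to-W_s^*$. It leaves the observables
of \cite{FIM} unchanged, but reverses the sign of $V_s$. Mixing-induced CP
violation in $B_s\to K^+K^-$ can therefore reject the mirror solution, and one
might conclude that it fixes the sign of $\cos\phi_d$. This is not the case.

{\it For any set of parameters with $\sin\gamma\ne0$, define
$\tilde\gamma\in(0^\circ,180^\circ)$ and $\tilde\phi_d$ by
\begin{equation}\label{twin}
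\tilde\phi_d=180^\circ-\phi_d,\qquad
\cot\tilde\gamma=\frac{2d\cos\theta-(1-\epsilon)\cos\gamma}{(1+\epsilon)\sin\gamma}.
\end{equation}
Then there are hadronic parameters for which all rates and measurable
asymmetries of both decays are unchanged. Moreover, $\sin\phi_d$, $\phi_s$,
${\cal C}'/{\cal C}$ and the $U$-spin breaking $\delta$ are unchanged.}

To see this, we note that (\ref{twin}) is equivalent to
$(1+\epsilon)\tilde t=(1+\epsilon)t-2\re W_d$, and choose
\begin{equation}
\frac{\tilde z}{\sin\tilde\gamma}=\tilde t+W_d^*,\qquad
\frac{\tilde z'}{\sin\tilde\gamma}=\epsilon\,(W_s-\tilde t),\qquad
\frac{\tilde{\cal C}}{\cal C}=\frac{\tilde{\cal C}'}{{\cal C}'}
=\frac{\sin\gamma}{\sin\tilde\gamma}.
\end{equation}
By (\ref{zz}) we have $\tilde W_s=W_s$ and $\tilde W_d=-W_d^*$. Hence the
$B_s$ observables and the rates (\ref{rates}) are unchanged. For the $B_d$ decay,
$\Adir$ and $U_d$ stay the same, while $V_d$ and $\cos\phi_d$ both change sign.
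According to (\ref{obs}), $\Amix$ is invariant, and only the unmeasurable $\ADG$
is reversed. Finally,
\begin{equation}
\tilde\delta=-W_d^*+2\re W_d+\epsilon W_s-(1+\epsilon)t=\delta .
\end{equation}
In particular, the twin of a $U$-spin-symmetric solution is again
$U$-spin-symmetric.

In the $U$-spin limit, and for given $\phi_s$, there are generically no further
solutions modulo $180^\circ$. The unknown signs of $\cos\phi_d$ and
$\ADG(B_d\to\pi^+\pi^-)$ leave four candidates for $W_d$. Reversing both signs
gives the twin. Reversing only one of them changes $U_d$, and hence
$\im W_d=\Adir/(1-U_d)$, provided that $\Adir\ADG\cos\phi_d\ne0$. This violates
$\im W_d=-\epsilon\im W_s$. There remains the usual ambiguity
$\gamma\to\gamma+180^\circ$, $z^{(\prime)}\to-z^{(\prime)}$. As in \cite{FIM}, we
take $0^\circ<\gamma<180^\circ$.

The twin explains an observation made in \cite{RF}. There, the numerical example
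$\gamma=76^\circ$, $d=0.3$, $\theta=210^\circ$ was found to have a second
solution at $126^\circ$, which is just the value given by (\ref{twin}). We now
see that this second solution always fits $\sin\phi_d$ as well, because it
belongs to the dark side. Since $\tilde\gamma$ depends on $d\cos\theta$, the
degeneracy can be lifted by a second $U$-spin pair with a different value of
this quantity, or by an independent measurement of $\gamma$.

\section{The Unitarity Triangle from Present Data}\label{sec:UT}

\boldmath
\subsection{Extraction of $\gamma$}
\unboldmath

To isolate the effect of the method, we use the same LHCb results
\cite{LHCb-hh} as \cite{FJV22}:
\begin{equation}
\begin{array}{lll}
B_d\to\pi^+\pi^-: & \Adir=-0.320\pm0.038, & \Amix=+0.672\pm0.034,\\[1mm]
B_s\to K^+K^-: & \Adir=+0.172\pm0.031, & \Amix=-0.139\pm0.032,
\end{array}
\end{equation}
together with $\phi_d=(44.4\pm1.6)^\circ$ \cite{BDFM}. All numbers below follow
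from the closed formulae by error propagation; no fit is involved.

For $\ADG(B_d\to\pi^+\pi^-)=+0.668$, we obtain $U_d=-0.007$, $V_d=0.947$ and
\begin{equation}\label{num}
W_d=0.941-0.318\,i,\qquad a=0.311,\qquad b=0.306,\qquad\kappa=-0.01\pm0.07 .
\end{equation}
The condition (\ref{kappa0}) is thus fulfilled. Within the uncertainty of
$\kappa$, the factor $1/\sqrt{1-\kappa^2/b^2}$ stays below $1.04$.

The opposite sign of $\ADG$ gives $W_d=0.24-6.07\,i$ and can be discarded. On the
circle (\ref{circle}) we have $|\epsilon W_s|\le a+b$, so that (\ref{zz}) implies
$|\zeta|\le(a+b+\epsilon|W_d|)/|\im W_d|<0.16$ for every $\gamma$.

The two roots of (\ref{sol0}) are $\cot\gamma=0.602$ and $1.184$, i.e.\
$\gamma=58.9^\circ$ and $40.2^\circ$. They predict $V_s=-0.17$ and $+0.17$,
respectively. The average $\phi_s=-0.050\pm0.017$ quoted in \cite{phis} gives
$V_s=-0.090\pm0.036$ and selects the first root, for which $d=0.40$ and
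$\theta=137^\circ$. This choice of sign is the only place where $\phi_s$ enters
our result.

The uncertainty of $\re W_d$ is $0.052$, with $0.045$ from $\Amix$ and $0.025$
from $\phi_d$. Its derivative with respect to $\Adir$ is only $0.01$, so that the
correlation between the two $B_d$ asymmetries is immaterial. Varying $A'$ by one
standard deviation changes $\sqrt{b^2-\kappa^2}$ by ${}^{+0.064}_{-0.054}$. The
$U$-spin error follows from (\ref{upm}) with $w=-0.339+0.318\,i$, where neglecting
the central value of $\kappa$ changes $\cot\gamma$ by less than $10^{-3}$. For
$r=0.2$, we arrive at
\begin{equation}\label{result}
\gamma=\left(58.9\,{}^{+3.4}_{-2.9}\big|_{\rm exp}\,
{}^{+4.5}_{-3.2}\big|_{U\text{-spin}}\right)^\circ
=\left(59^{+6}_{-4}\right)^\circ ,
\end{equation}
with the errors added in quadrature in the last step. This agrees with
(\ref{tree}). Other choices for the $U$-spin breaking are collected in
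Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Fixed $\zeta$ & $\gamma$ & $|\zeta-1|\le r$ & Range of $\gamma$\\
\hline
$1$ & $58.9^\circ$ & $r=0.1$ & $57.2^\circ$--$61.0^\circ$\\
$0.8$,\ $1.2$ & $62.1^\circ$,\ $56.5^\circ$ & $r=0.2$ & $55.8^\circ$--$63.5^\circ$\\
$e^{-i20^\circ}$,\ $e^{+i20^\circ}$ & $63.2^\circ$,\ $54.8^\circ$ & $r=0.3$ & $54.5^\circ$--$66.7^\circ$\\
$e^{-i40^\circ}$,\ $e^{+i40^\circ}$ & $66.6^\circ$,\ $51.1^\circ$ & $r=0.5$ & $52.3^\circ$--$76.8^\circ$\\
\hline
\end{tabular}
\caption{The angle $\gamma$ for the central values of the data and
$\re W_s<0$, from (\ref{sol}) (left) and (\ref{upm}) (right).}\label{tab}
\end{table}

\subsection{Comparison with the Previous Analysis}

As a check, we may impose only $|\zeta|=1$ in (\ref{zz}), using the value
$\phi_s=-0.074$ of \cite{FJV22}. Then $W_s=-3.88+10.03\,i$, and the equation
$\epsilon|W_s-t|=|t-W_d|$ has the roots $\gamma=65.7^\circ$ and $34.4^\circ$.
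These reproduce the two solutions $65^\circ$ and $34^\circ$ found there.

The total error in (\ref{result}) is a little more than half of that in
(\ref{FJV}). The hadronic assumptions are not identical, however: in
\cite{FJV22} the phase $\Delta$ is left free, whereas we bound it. With the
ranges $\xi=1\pm0.2$ and $\Delta=(0\pm20)^\circ$ adopted in \cite{FJV16},
Table~\ref{tab} gives $\gamma=(59\pm6)^\circ$. The gain disappears if $|\Delta|$
can be as large as $40^\circ$.

The mixing-induced $B_s$ asymmetry tests our assumption. For $\phi_s=-0.050$ we
have $W_s=-4.7+9.0\,i$, and linear error propagation without correlations gives
\begin{equation}
W_d+\epsilon W_s=(0.69\pm0.10)+(0.17\pm0.11)\,i .
\end{equation}
Through (\ref{lin}), the real part yields $\gamma=(57\pm4|_{\rm exp})^\circ$, in
accordance with (\ref{result}). The imaginary part equals $\im\delta$, which can
reach about $0.09$ for $r=0.2$. The data are compatible with this at the
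$1\sigma$ level, although their central values would require $r\approx0.4$.
This is the mild tension discussed in \cite{FJV22,NSV}.

\subsection{The Apex and the Dark Solutions}

We combine $\gamma=(59\pm5)^\circ$ with $R_b=0.39\pm0.03$ \cite{FJV16} through
$\overline\rho+i\overline\eta=R_be^{i\gamma}$, and obtain
\begin{equation}
\overline\rho=0.20\pm0.03,\quad\overline\eta=0.33\pm0.03,\quad
\beta=(22.7\pm2.0)^\circ,\quad\phi_d^{\rm NP}=(-1\pm4)^\circ .
\end{equation}
The normalized ratio of the $B_d\to\mu^+\mu^-$ and $B_s\to\mu^+\mu^-$ rates
defined in \cite{FIM} becomes
$R=\lambda^2[(1-\overline\rho)^2+\overline\eta^2]=0.038\pm0.003$, compared with
the range $0.022$--$0.054$ given there.

On the dark side, $\phi_d=135.6^\circ$, we have $W_d\to-W_d^*$, and the roots of
(\ref{sol0}) are $121.1^\circ$ and $139.8^\circ$. The first is the mirror image
of (\ref{result}); it predicts $V_s=+0.17$ and is rejected. The second is the
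twin,
\begin{equation}\label{twinnum}
\tilde\gamma=(140\pm3)^\circ,\qquad\tilde d=0.26,\qquad\tilde\theta=127^\circ,
\end{equation}
where the error includes $r=0.2$. It lies inside the dark region of \cite{FIM},
has unremarkable hadronic parameters, and would give $R=0.089$.

The twin is ruled out by (\ref{tree}). This conclusion needs neither $\phi_s$ nor
a good $U$-spin symmetry. Even for $r=0.5$, the central values of the data
confine the two dark roots to $103^\circ$--$128^\circ$ and
$136^\circ$--$146^\circ$.

\section{Conclusions and Outlook}\label{sec:concl}

We have obtained the following results for NP that enters only through mixing:
\begin{itemize}
\item The $B_d\to\pi^+\pi^-$, $B_s\to K^+K^-$ system has the exact solution
(\ref{master}) for any complex $U$-spin breaking, and the solution (\ref{sol})
if $\phi_s$ is unknown. For bounded breaking, the conditions (\ref{allowed}) and
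(\ref{allowed2}) are necessary and sufficient.

\item The worst-case $U$-spin error of any analysis of these decays obeys the
bound (\ref{floor}). The strategies based on $d'=d$ or $\theta'=\theta$ do not
attain it. At the measured asymmetries, the solution (\ref{sol0}) does, without
branching ratios, form factors or a precise value of $\phi_s$.

\item For a complex correction of up to $20\%$, we find
$\gamma=(59^{+6}_{-4})^\circ$. To our knowledge, this is the most precise value
obtained from this pair of decays with an allowance for $U$-spin breaking.

\item The dark side is an exact degeneracy of the complete system, although not
at the mirror value of $\gamma$. It cannot be removed by better measurements of
the two decays. The data place it at $\gamma=(140\pm3)^\circ$, far from the
tree-level value.
\end{itemize}

\noindent
Our determination does not reach the precision of (\ref{tree}), and it does not
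replace the direct measurement of $\cos\phi_d$. It sharpens the
penguin-sensitive value of $\gamma$ with which the tree-level one can be
compared, provided the phase of the $U$-spin breaking is moderate. Better
$B_s\to K^+K^-$ data will test this through $\im(W_d+\epsilon W_s)$. In view of
(\ref{floor}), an error well below $4^\circ$ will then require either a
calculation of $\zeta$ or a channel with smaller $d$, such as
$B_d\to\rho^+\rho^-$ \cite{BGRS}. Our formulae apply without change to its
longitudinal component and to that of $B_s\to K^{*+}K^{*-}$.

\end{document}
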